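\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\ccat}{\mathcal{C}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPn}{\mathrm{BP}\langle n\rangle}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
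\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The monochromatic Hahn-Wilson conjecture: a short proof]{A short proof of the monochromatic Hahn-Wilson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Pstr\k{a}gowski that Morava $E$-theory generates the locally fp-spectra as a thick subcategory, including their characterizations by cohomology and by duality. The main step compares small congruence subgroups of the Morava stabilizer group with a torus. It computes the homotopy ring of any compact $K(n)$-local algebra after a large enough finite Galois extension.
\end{abstract}

\maketitle

\tableofcontents

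\section{Introduction}

The subject of this paper is the classification, due to Lee and Pstr\k{a}gowski \cite{LP}, of the $K(n)$-local spectra whose homotopy groups become finite after tensoring with a type $n$ complex. We give a shorter proof, which is the same at every prime $p$ and every height $n\geq 1$. It rests on a structure theorem for the homotopy rings of compact $K(n)$-local algebras.

\subsection{Motivation: fp-spectra}

Mahowald and Rezk \cite{MR} studied the bounded below $p$-complete spectra whose mod $p$ cohomology has a finite presentation over the Steenrod algebra, and sorted these \emph{fp-spectra} by an integer, the fp-type. The Hahn-Wilson conjecture \cite[Conjecture 1.1]{LP} predicts that each spectrum of fp-type at most $n$ can be built from $\BPn$ by finitely many shifts, cofibers and retracts.

Lee and Pstr\k{a}gowski proved a $K(n)$-local version at all heights, and deduced the conjecture itself for $n=1$. A recent preprint \cite{OAI} gives counterexamples for $n=2$ at large primes, which adds to the interest of the local statement.

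\subsection{Monochromatic fp-spectra}

Let $E$ be the Morava $E$-theory of the height $n$ Honda formal group over $\FF_{p^n}$, and let $DX=F(X,L_{K(n)}\sph)$.

\begin{definition}[{\cite[Definition 1.4]{LP}}]
A $K(n)$-local spectrum $X$ is \emph{locally fp} if the group $\pi_j(V\otimes X)$ is finite for every integer $j$ and every finite complex $V$ of type $n$.
\end{definition}

The two results we reprove are \cite[Theorems 1.8 and 1.7]{LP}. The height one case goes back to Hahn and Mitchell \cite{HM}.

\begin{theorem}[Lee-Pstr\k{a}gowski]
\label{thm:main}
The following conditions on a $K(n)$-local spectrum $X$ are equivalent:
\begin{enumerate}
\item $X$ is locally fp,
\item the $E^*E$-module $E^*X$ is finitely generated,
\item $X$ lies in the thick subcategory generated by $E$,
\item the biduality map $X\to D^2X$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lee-Pstr\k{a}gowski]
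\label{thm:bp}
For any form of $\BPn$, the thick subcategory generated by $L_{K(n)}\BPn$ consists of precisely the locally fp-spectra.
\end{theorem}

The difficulty lies in $(1\Rightarrow 2)$. We keep the strategy of \cite{LP}, which is to find a compact ring whose homotopy is an exterior algebra and to run a universal coefficient spectral sequence over it. There the ring is a base change of a generalized Moore spectrum. Its construction uses Burklund's multiplicative structures \cite{Bur}, an induction on the length of differentials in which the Moore spectrum and an open subgroup vary together, and a further induction at $p=2$. We replace this construction by one colimit argument, described below.

The ring we use is exterior over a graded \emph{field}. As a result, the spectral sequence computes $E^*X$ itself, and shows that it is a noetherian module. For $X=E$ this says that $E^*E$ is noetherian, and then $(2\Rightarrow 3)$ follows from a ghost argument in the style of \cite{Chr}. We therefore never need to describe $E^*E$ as a twisted group algebra, or to study the global dimension and the projective modules of such algebras. For $(1\Leftrightarrow 4)$ we use the Pontryagin duality argument of \cite[Theorem 10.2]{HS} and \cite[\S 4]{LP}. No result of \cite{LP} is assumed.

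An algebraic analogue of $(1\Rightarrow 2)$, for unbounded complexes of smooth mod $p$ representations, was recently proved by Bhatia \cite{Bha}. That proof uses minimal complexes of injectives, for which we know no substitute in spectra.

\subsection{Congruence subgroups and tori}

Let $\mathcal O$ be the endomorphism ring of the Honda formal group. It is a free $\ZZ_p$-module of rank $d=n^2$. The subgroups $U_k=1+p^k\mathcal O$ of the Morava stabilizer group give finite Galois extensions $A_k=E^{hU_k}$ of the $K(n)$-local sphere. The following is a special case of Theorem~\ref{thm:torus}.

\begin{theorem}
\label{thm:intro-torus}
Let $T$ be a $K(n)$-local $\EE_1$-ring which is compact as a $K(n)$-local spectrum. For all large $k$ there is an isomorphism of graded rings
\[
\pi_*(A_k\hot T)\cong \pi_*(E\hot T)\otimes\Lambda_{\ZZ}(x_1,\dots,x_d),\qquad |x_i|=-1.
\]
\end{theorem}

The right hand side is the cohomology of a $d$-dimensional torus with coefficients in $E\hot T$, and this explains the proof. The groups $U_k$ and $\ZZ^d$ have the common quotient $(\ZZ/p^k)^d$, whose cohomology tends to that of the torus as $k$ grows. The cohomology ring of the torus is finitely presented, so in a suitable range of filtrations it lifts to a finite stage. From there it maps to $\pi_*(A_k\hot T)$. This one lift supplies all the permanent cycles and all the multiplicative relations.

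Finite presentation is used in \cite[Lemma 3.7]{LP} to lift the zero line of the descent spectral sequence; the torus allows us to apply it to the whole ring. The abelian quotients of congruence subgroups also play a role in \cite{BGHS}, and the principle that actions simplify on small subgroups appears, for actions of $\ZZ$, in \cite{BHLS}.

Since no commutativity is required of $T$, we can apply the theorem to endomorphism rings. We descend Morava $K$-theory from $E$ to a compact module over some $A_k$, and take the endomorphisms of that module.

\section{Preliminaries}

This section fixes notation and records standard facts about the tower $A_k$ and about totalizations.

\subsection{The congruence tower}

\begin{notation}
We write $\hot$ for the $K(n)$-local tensor product, and fix a finite complex $V$ of type $n$. We have
\[
E_*=W(\FF_{p^n})\llbracket u_1,\dots,u_{n-1}\rrbracket[u^{\pm1}].
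\]
Put $u_0=p$, $\mfrak=(u_0,\dots,u_{n-1})$, and
\[
K=E/u_0\otimes_E\cdots\otimes_E E/u_{n-1},
\]
so that $K_*=\FF_{p^n}[u^{\pm1}]$. Ordinary rings and modules are graded, and their tensor products follow the Koszul sign rule.
\end{notation}

\begin{recollection}
\label{rec:compact}
Let $A$ be a $K(n)$-local $\EE_\infty$-ring and $\ccat(A)$ the $\infty$-category of $K(n)$-local $A$-modules. It has $A\otimes V$ as a compact generator \cite[Theorem 7.3]{HS}, so its compact objects form the thick subcategory generated by $A\otimes V$. They are dualizable, with compact duals. Hence tensoring with a compact object takes colimits in $\ccat(A)$ to colimits of spectra. The tensor product of a compact object with a dualizable one is compact.

An $E$-module $M$ is $K(n)$-acyclic if and only if $K\otimes_EM=0$ \cite[\S 2]{Hov}. As $F_E(K,-)\simeq\Sigma^{-n}K\otimes_E-$, it follows that $K$ is a compact generator of $\ccat(E)$.
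\end{recollection}

For a group $Q$ acting on a spectrum $B$, let $C^\bullet(Q;B)$ be the usual cosimplicial spectrum with terms $\prod_{Q^s}B$ and totalization $B^{hQ}$.

\begin{recollection}
\label{rec:galois}
For $k\geq2$ let $A_k=E^{hU_k}$ be the fixed points of Devinatz and Hopkins \cite{DH}, and let $A_\infty=E$. The ring $E$ is the $K(n)$-local colimit of the $A_k$. The maps $L_{K(n)}\sph\to A_k$ and $A_k\to A_j$ are $K(n)$-local Galois extensions, with finite groups $\GG_n/U_k$ and $U_k/U_j$ \cite[Theorem 5.4.4]{Rog}. In particular, $A_k$ is dualizable \cite[Proposition 6.2.1]{Rog}, and there are equivalences of cosimplicial $\EE_\infty$-rings
\begin{equation}
\label{eq:amitsur}
A_j^{\hot_{A_k}(\bullet+1)}\simeq C^\bullet(U_k/U_j;A_j),
\end{equation}
natural in $j$ \cite[\S 8.2]{Rog}.
\end{recollection}

\begin{recollection}
\label{rec:descent}
By the theorem of Hopkins and Ravenel, the $K(n)$-local $E$-modules generate all $K(n)$-local spectra as a thick subcategory \cite[Proposition 10.10]{Mat}. The $A_k$-algebra $A_k\hot E$ is a finite product of copies of $E$, so they also generate $\ccat(A_k)$ as a thick subcategory. Consequently, every $M\in\ccat(A_k)$ satisfies
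\[
M\simeq\Tot\bigl(E^{\hot_{A_k}(\bullet+1)}\hot_{A_k}M\bigr),
\]
as this holds for $E$-modules. In particular, $E\hot_{A_k}M=0$ implies $M=0$.
\end{recollection}

\begin{notation}
Choose a basis of $\mathcal O$ and put $Q_k=\mathcal O/p^k=(\ZZ/p^k)^d$. The formula $1+p^ka\mapsto a$ defines a surjective homomorphism $U_k\to Q_k$ with kernel $U_{2k}$. Let $\chi_1,\dots,\chi_d$ be the coordinates of $Q_k$, which we also regard as classes in $\Hrm^1(U_k;\ZZ/p^k)$. For $S\subseteq\{1,\dots,d\}$, let $\chi_S$ be the product of the $\chi_i$ with $i\in S$, in increasing order.
\end{notation}

\begin{lemma}
\label{lem:lazard}
Let $k\geq2$ and let $M$ be a finite $\ZZ/p^k$-module with trivial $U_k$-action. Then multiplication by the classes $\chi_S$ gives an isomorphism
\[
\bigoplus_{|S|=s}M\cong\Hrm^s(U_k;M).
\]
\end{lemma}

\begin{proof}
The group $U_k$ is uniform, with Frattini subgroup $U_{k+1}$. Lazard's theorem \cite{Laz}, \cite[Theorem 5.1.5]{SW} says that $\Hrm^*(U_k;\FF_p)$ is the exterior algebra on $\Hom(U_k/U_{k+1},\FF_p)$. This is the case $M=\FF_p$.

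In general, take an extension $0\to M'\to M\to M''\to0$ and assume the claim for $M'$ and $M''$. Then $\Hrm^*(U_k;M)\to\Hrm^*(U_k;M'')$ is onto, so the long exact sequence breaks into short ones and the five lemma gives the claim for $M$.
\end{proof}

\subsection{Partial totalizations}

Totalization does not commute with filtered colimits, so we will use the following finite substitute.

\begin{notation}
For a cosimplicial spectrum $Y$, let $\Hrm^s(Y)=\pi^s\pi_*Y$ be the $s$-th line of the second page of its Bousfield-Kan spectral sequence, and let
\[
\Pi_s(Y)=\im\bigl(\pi_*\Tot_{s+1}Y\to\pi_*\Tot_sY\bigr),
\]
with $\Pi_s=0$ for $s<0$. These groups form the first derived couple of the $\Tot$ tower. Thus, omitting shifts of degree, there are natural exact sequences
\begin{equation}
\label{eq:couple}
\Pi_{s-2}(Y)\to\Hrm^s(Y)\to\Pi_s(Y)\to\Pi_{s-1}(Y)\to\Hrm^{s+1}(Y).
\end{equation}
For $s\leq d$, we say that $y\in\Pi_d(Y)$ is \emph{detected} by $c\in\Hrm^s(Y)$ if $y$ and $c$ have the same image in $\Pi_s(Y)$. If $Y$ is a cosimplicial $\EE_1$-ring, then each $\Pi_s(Y)$ is a ring and the spectral sequence is multiplicative.
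\end{notation}

\begin{lemma}
\label{lem:tot}
The functors $\Pi_s$ have the following properties:
\begin{enumerate}
\item they commute with filtered colimits,
\item they invert every map which is an isomorphism on $\Hrm^*$,
\item if $\Hrm^s(Y)=0$ for all $s>d$, then $\pi_*\Tot Y\cong\Pi_d(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first holds because $\Tot_s$ is a finite limit. The second follows from \eqref{eq:couple} by induction on $s$. In the third, \eqref{eq:couple} shows that $\Pi_s(Y)\to\Pi_{s-1}(Y)$ is an isomorphism for $s>d$. The tower $\pi_*\Tot_sY$ is therefore pro-isomorphic to the constant tower $\Pi_d(Y)$, and the Milnor sequence applies.
\end{proof}

\section{Homotopy of compact \texorpdfstring{$K(n)$}{K(n)}-local algebras}

We now carry out the comparison with the torus, and use it to produce a compact generator of $\ccat(A_k)$ with a very simple endomorphism ring.

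\begin{theorem}
\label{thm:torus}
Let $T$ be an $\EE_1$-algebra in $\ccat(A_{k_0})$ whose underlying module is compact. For $k_0\leq k\leq\infty$ put $T_k=A_k\hot_{A_{k_0}}T$. Then, for all sufficiently large finite $k$, there is a ring isomorphism
\[
\pi_*T_k\cong\pi_*T_\infty\otimes\Lambda_\ZZ(x_1,\dots,x_d),\qquad|x_i|=-1.
\]
\end{theorem}

\begin{proof}
By Recollection~\ref{rec:compact}, $T_\infty$ is the colimit of the $T_k$ in spectra, and it lies in the thick subcategory generated by $E\otimes V$. So $\pi_*T_\infty$ is degreewise finite, and $p^k=0$ in $\pi_0T_k$ once $k$ is large. For such $k$, the coordinates $\chi_i$ define classes in $\Hrm^1(Q_k;\pi_0T_k)$, for which we keep the same names.

\smallskip
\emph{Step 1: two comparison maps.} Consider the cosimplicial $\EE_1$-rings
\[
W=C^\bullet(\ZZ^d;T_\infty),\qquad Y_k=C^\bullet(Q_k;T_k),\qquad Z_k=E^{\hot_{A_k}(\bullet+1)}\hot_{A_k}T_k,
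\]
where the actions in $W$ and $Y_k$ are trivial. The projections $\ZZ^d\to Q_{k+1}\to Q_k$ make the $Y_k$ into a direct system, with compatible maps $\psi_k\colon Y_k\to W$.

By \eqref{eq:amitsur} and compactness,
\[
Z_k\simeq\varinjlim_j C^\bullet(U_k/U_j;T_j),\qquad\text{so that}\qquad\Hrm^*(Z_k)=\Hrm^*(U_k;\pi_*T_\infty).
\]
The map $T_k\to T_{2k}$ is equivariant for $Q_k=U_k/U_{2k}$, acting trivially on the source. It gives a map
\[
\phi_k\colon Y_k\to C^\bullet(U_k/U_{2k};T_{2k})\to Z_k.
\]
On $\Hrm^*$, this is inflation along $U_k\to Q_k$ combined with $\pi_*T_k\to\pi_*T_\infty$. In cosimplicial degree zero, both $\phi_k$ and $\psi_k$ are the canonical map $T_k\to T_\infty$.

\smallskip
\emph{Step 2: the torus.} The totalization of $W$ is the ring of $T_\infty$-valued cochains on the torus $B\ZZ^d$. The $d$ projections to the circle define stable cohomotopy classes $x_i$ of degree $-1$. Their squares vanish, because they are pulled back from the circle. Since the torus splits stably into spheres, Lemma~\ref{lem:tot}(3) gives
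\[
R:=\Pi_d(W)\cong\pi_*\Tot W\cong\pi_*T_\infty\otimes\Lambda_\ZZ(x_1,\dots,x_d).
\]
With a suitable choice of sign, $x_i$ is detected by the $i$-th coordinate of $\ZZ^d$, that is, by $\psi_k(\chi_i)$.

For any finite abelian $p$-group $M$ with trivial action,
\[
\varinjlim_k\Hrm^*(Q_k;M)=\Hrm^*(\ZZ_p^d;M)\cong\Hrm^*(\ZZ^d;M).
\]
Hence $\varinjlim Y_k\to W$ is an isomorphism on $\Hrm^*$. Lemma~\ref{lem:tot} then gives
\begin{equation}
\label{eq:colim}
\varinjlim_k\Pi_s(Y_k)\cong\Pi_s(W)\qquad\text{for every }s.
\end{equation}

\smallskip
\emph{Step 3: lifting to a finite stage.} The ring $R$ is degreewise finite and has a central unit $u$ of degree two. It is therefore finitely presented: take as generators $u^{\pm1}$ and all elements of degrees $0$ and $1$, and as relations their addition and multiplication tables, together with the centrality and invertibility of $u$. By \eqref{eq:colim} for $s=d$, for all large $k$ we get compatible ring homomorphisms
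\[
\sigma\colon R\to\Pi_d(Y_k)\qquad\text{with}\qquad\psi_k\sigma=\mathrm{id}.
\]
The elements $\sigma(x_i)$ and $\chi_i$ have the same image in $\Pi_1(W)$. By \eqref{eq:colim} for $s=1$, after enlarging $k$ they have the same image in $\Pi_1(Y_k)$. In other words, $\sigma(x_i)$ is detected by $\chi_i$.

\smallskip
\emph{Step 4: conclusion.} Consider the ring homomorphism
\[
f=\phi_k\sigma\colon R\to\Pi_d(Z_k).
\]
Let $a\in\pi_*T_\infty\subseteq R$. As $\phi_k$ and $\psi_k$ agree in cosimplicial degree zero, the image of $f(a)$ in
\[
\Pi_0(Z_k)=(\pi_*T_\infty)^{U_k}\subseteq\pi_*T_\infty
\]
is $a$. In particular, $U_k$ acts trivially on $\pi_*T_\infty$. Lemma~\ref{lem:lazard} now shows that
\[
\Hrm^s(Z_k)=\bigoplus_{|S|=s}\pi_*T_\infty\cdot\chi_S.
\]
This vanishes for $s>d$, so $\Pi_d(Z_k)\cong\pi_*\Tot Z_k\cong\pi_*T_k$ by Lemma~\ref{lem:tot}(3) and Recollection~\ref{rec:descent}.

We know that $f(a)$ is detected by $a$ and $f(x_i)$ by $\chi_i$. By multiplicativity, $f(ax_S)$ is detected by $\pm a\chi_S$, where $x_S$ is the ordered product of the $x_i$ with $i\in S$. Thus every class in $\Hrm^*(Z_k)$ is a permanent cycle, and the spectral sequence collapses. If we filter $R$ by the number of factors $x_i$, then $f$ is an isomorphism on associated graded groups. Both filtrations are finite, so $f$ is an isomorphism.
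\end{proof}

\begin{remark}
Theorem~\ref{thm:intro-torus} follows by base change to $A_2$. Taking for $T$ a localized generalized Moore spectrum, we recover the collapse and the exterior algebra of \cite[Theorem 1.9]{LP}. Any such spectrum with an $\EE_1$-ring structure will do.
\end{remark}

\begin{corollary}
\label{cor:generator}
For some finite $k$ there is a compact generator $C$ of $\ccat(A_k)$ such that $E\hot_{A_k}C\simeq K$ as $E$-modules and
\[
\pi_*\End_{A_k}(C)\cong\Lambda_{K_*}(z_1,\dots,z_{n+d}),\qquad|z_i|=-1.
\]
\end{corollary}

\begin{proof}
Let $M,M'$ be compact objects of $\ccat(A_k)$, and denote base change to $A_j$ by a subscript. Compactness gives
\[
[M_\infty,M'_\infty]_E\cong\varinjlim_j\,[M_j,M'_j]_{A_j}.
\]
So maps between such base changes, and idempotents on them, are defined at a finite stage. It follows that the $E$-modules which come from a compact object of some $\ccat(A_k)$ with $k$ finite form a thick subcategory. It contains $E\otimes V$, and hence contains the compact object $K$. Choose a compact $C\in\ccat(A_{k_0})$ whose base change to $E$ is $K$.

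We apply Theorem~\ref{thm:torus} to $T=\End_{A_{k_0}}(C)$. Since $C$ is dualizable, $T_k=\End_{A_k}(C_k)$ and $T_\infty=\End_E(K)$. The cofiber sequence defining $E/u_i$ shows that $\pi_*\End_E(E/u_i)$ is the exterior algebra over $E_*/u_i$ on the Bockstein
\[
\beta_i\colon E/u_i\to\Sigma E\to\Sigma E/u_i.
\]
The $E$-algebra $\End_E(K)$ is the tensor product of the $\End_E(E/u_i)$, and the $u_i$ form a regular sequence. The K\"unneth theorem gives
\[
\pi_*T_\infty\cong\Lambda_{K_*}(\beta_0,\dots,\beta_{n-1}).
\]
So for large $k$, the module $C_k$ has the required endomorphism ring.

Finally, suppose that $M\in\ccat(A_k)$ satisfies $F_{A_k}(C_k,M)=0$. By dualizability we get $F_E(K,E\hot_{A_k}M)=0$. Hence $E\hot_{A_k}M=0$, and $M=0$ by Recollection~\ref{rec:descent}. Thus $C_k$ is a generator.
\end{proof}

\section{Characterization of locally fp-spectra}

Here we prove Theorem~\ref{thm:main}. We start with the implications that need no preparation, and then treat $(1\Rightarrow2)$ and $(2\Rightarrow3)$, in that order.

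\begin{proof}[Proof of Theorem~\ref{thm:main}, $(3\Rightarrow1)$ and $(1\Leftrightarrow4)$]
The locally fp-spectra form a thick subcategory. It contains $E$, because $E_*V$ is finitely generated and killed by a power of $\mfrak$. This gives $(3\Rightarrow1)$.

Let $\widehat I=F(M_n\sph,I_{\QQ/\ZZ})$ be the Brown-Comenetz dual of the monochromatic sphere. It is an invertible $K(n)$-local spectrum \cite[Theorem 10.2]{HS}, so the map $X\to D^2X$ can be identified with
\[
X\to F(F(X,\widehat I),\widehat I).
\]
We may test whether this is an equivalence after tensoring with $V$, which replaces $X$ by $V\otimes X$. Both $V\otimes X$ and $F(V\otimes X,\widehat I)$ are $L_n$-local and $L_{n-1}$-acyclic, and on such spectra $F(-,\widehat I)$ agrees with $F(-,I_{\QQ/\ZZ})$. On homotopy groups we therefore obtain the biduality maps
\[
G\to\Hom(\Hom(G,\QQ/\ZZ),\QQ/\ZZ),\qquad G=\pi_j(V\otimes X).
\]
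The group $G$ has bounded exponent, so it is a direct sum of finite cyclic groups. If it is finite, the map is bijective. If it is infinite, each dualization strictly increases its cardinality. As $V$ was arbitrary, this proves $(1\Leftrightarrow4)$.
\end{proof}

The next lemma is the spectral sequence argument of \cite[\S 4]{LP}, in the simpler situation where the coefficients form a graded field.

\begin{lemma}
\label{lem:koszul}
Let $T$ be an $\EE_1$-ring with $\pi_*T\cong\Lambda_{K_*}(z_1,\dots,z_m)$, where $|z_i|=-1$. Let $L$ and $N$ be $T$-modules such that $\pi_*L$ is a shift of $K_*$ and $\pi_*N$ is degreewise finite. Then $\pi_*F_T(N,L)$ is a noetherian module over $\pi_*\End_T(L)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\pi_*T$, $B=\pi_*\End_T(L)$ and $M=\pi_*F_T(N,L)$. There are conditionally convergent spectral sequences
\[
P:=\Ext_\Gamma(\pi_*L,\pi_*L)\Rightarrow B,\qquad\Ext_\Gamma(\pi_*N,\pi_*L)\Rightarrow M.
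\]
Composition makes the second a module over the first, by the Yoneda product on the second page \cite[\S IV.4]{EKMM}.

The ring $P$ is polynomial over $K_*$ on $m$ classes in $\Ext^1$ of odd internal degree. It is thus noetherian and concentrated in even total degree, so the first spectral sequence collapses.

The module $\pi_*N$ is finite-dimensional over $K_*$ and the ideal $(z_1,\dots,z_m)$ is nilpotent. Hence $\pi_*N$ has a finite filtration whose quotients are shifts of $K_*$. By the long exact sequences, $\Ext_\Gamma(\pi_*N,\pi_*L)$ is a finitely generated $P$-module. The differentials are $P$-linear, so the $E_\infty$-page is a subquotient of this module, and is noetherian.

Both second pages are finite in each bidegree, so both spectral sequences converge strongly \cite[Theorem 7.1]{Boa}. We conclude that $B$ and $M$ have complete Hausdorff filtrations, starting in filtration zero, such that $\gr M$ is noetherian over $\gr B=P$.

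Let $M'\subseteq M$ be a submodule. Choose $f_1,\dots,f_r\in M'$ whose leading terms generate $\gr M'\subseteq\gr M$. Given $f\in M'$, we can raise its filtration repeatedly by subtracting linear combinations of the $f_i$. The coefficients converge in $B$, to elements $b_i$ say, and $f=\sum b_if_i$ since $M$ is Hausdorff. So $M'$ is finitely generated.
\end{proof}

\begin{proposition}
\label{prop:noetherian}
If $X$ is locally fp, then $E^*X$ is a noetherian $E^*E$-module. In particular, $(1\Rightarrow2)$ holds in Theorem~\ref{thm:main}, and the ring $E^*E$ is left noetherian.
\end{proposition}

\begin{proof}
Take $k$ and $C$ as in Corollary~\ref{cor:generator}, and write $A=A_k$ and $T=\End_A(C)$. Since $C$ is a compact generator, $F_A(C,-)$ is an equivalence from $\ccat(A)$ to right $T$-modules \cite[Theorem 7.1.2.1]{Lur}. Put
\[
L=F_A(C,E),\qquad N=F_A(C,A\hot X).
\]
We check the hypotheses of Lemma~\ref{lem:koszul}.

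First, $L\simeq F_E(K,E)\simeq\Sigma^{-n}K$. Its homotopy groups have order $p^n$ in degrees of one parity and vanish in the others. So the $z_i$ act by zero, and $\pi_*L$ is a shift of $K_*$ as a $\pi_*T$-module.

Second, $C$ lies in the thick subcategory generated by $A\otimes V$, so the spectrum $N$ lies in the one generated by $DV\hot A\hot X$. As $A$ is dualizable, $DV\hot A$ is a compact $K(n)$-local spectrum. Hence $N$ lies in the thick subcategory generated by $V\otimes X$, and $\pi_*N$ is degreewise finite.

The equivalences
\[
F(X,E)\simeq F_A(A\hot X,E)\simeq F_T(N,L)
\]
respect the action of $\End_A(E)\simeq\End_T(L)$ by composition. By Lemma~\ref{lem:koszul}, $E^*X$ is noetherian over $\pi_*\End_A(E)$. This ring acts through $E^*E$, so $E^*X$ is also noetherian over $E^*E$. For the last claim, take $X=E$.
\end{proof}

For the remaining implication we need two standard facts about free modules; compare \cite[\S 8 and Appendix A]{HS}.

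\begin{lemma}
\label{lem:flat}
Let $R$ be a homotopy commutative ring spectrum and $I\subseteq R_*$ an ideal. Assume that $R_*/I$ is a graded field and that $R_*V$ has a finite filtration whose quotients are shifts of $R_*/I$. Let $M$ be an $R$-module in the homotopy category with $M_*$ flat over $R_*$. Then $M$ is $K(n)$-equivalent to a sum of shifts of $R$, indexed by a homogeneous basis of $M_*/IM_*$.
\end{lemma}

\begin{proof}
Lifts of the basis elements define a map $F\to M$ from such a sum, with $F_*/IF_*\cong M_*/IM_*$. By flatness and the filtration of $R_*V$, the map
\[
\pi_*(F\otimes V)=F_*\otimes_{R_*}R_*V\longrightarrow M_*\otimes_{R_*}R_*V=\pi_*(M\otimes V)
\]
is an isomorphism. So $F\to M$ is a $K(n)$-equivalence.
\end{proof}

\begin{lemma}
\label{lem:products}
Every $K(n)$-local spectrum lies in the thick subcategory generated by the products $\prod_JE$, where $J$ ranges over all sets.
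\end{lemma}

\begin{proof}
By Recollection~\ref{rec:descent}, it suffices to treat a $K(n)$-local $E$-module. The ring $E_*$ has finite global dimension, so any $E$-module lies in the thick subcategory generated by the sums $\bigoplus_JE$. After localizing, we are reduced to $L_{K(n)}\bigoplus_JE$.

Since $E_*$ is noetherian, $\prod_JE_*$ is flat, and its reduction modulo $\mfrak$ is $\prod_JK_*$. The standard vectors extend to a basis of this reduction. By Lemma~\ref{lem:flat}, $L_{K(n)}\bigoplus_JE$ is a retract of $\prod_JE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2\Rightarrow3)$]
Put $X_0=X$. Suppose that $E^*X_i$ is finitely generated. A set of generators defines a map $X_i\to F_i$ to a finite sum of shifts of $E$ which is surjective on $E^*$. Let $X_{i+1}$ be its fiber. Then $X_{i+1}\to X_i$ is zero on $E^*$. Moreover, $E^*X_{i+1}$ is a shift of a submodule of $E^*F_i$, so it is finitely generated by Proposition~\ref{prop:noetherian}. We obtain a tower
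\[
\cdots\to X_2\to X_1\to X_0=X.
\]

The spectra $Z$ for which $\varinjlim_i[X_i,Z]_*=0$ form a thick subcategory. It contains every product of copies of $E$, since for these all transition maps vanish. By Lemma~\ref{lem:products}, it contains $X$. Hence the map $X_i\to X$ is null for some $i$, and $X$ is a retract of its cofiber. That cofiber is an iterated extension of $F_0,\dots,F_{i-1}$.
\end{proof}

\section{The truncated Brown-Peterson spectrum}

It remains to pass from $E$ to $\BPn$. By a form of $\BPn$ we mean a $\BP$-module with homotopy $\BP_*/(v_{n+1},v_{n+2},\dots)$ for some choice of polynomial generators $v_i$. Completing at $p$ does not change its $K(n)$-localization.

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
The spectrum $R=v_n^{-1}\BPn$ is Landweber exact, and so is a homotopy commutative ring spectrum. Put
\[
B=L_{K(n)}\BPn\simeq L_{K(n)}R.
\]
The module $R_*V$ is finitely generated and killed by a power of $I=(p,v_1,\dots,v_{n-1})$, and $R_*/I=\FF_p[v_n^{\pm1}]$. Thus $R$ satisfies the hypotheses of Lemma~\ref{lem:flat}, and $\pi_*(V\otimes B)=R_*V$ is degreewise finite. So $B$ is locally fp. By Theorem~\ref{thm:main}, it suffices to show that $E$ lies in the thick subcategory generated by $B$.

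Both $E$ and $R$ are Landweber exact, so $\pi_*(E\otimes R)$ is flat over each of $E_*$ and $R_*$ \cite[\S 2]{HS}. Also $E\hot R\neq0$, by the K\"unneth theorem for $K(n)$. Applying Lemma~\ref{lem:flat} over $E$, we see that a shift of $E$ is a retract of $E\hot R$. Applying it over $R$, we obtain maps
\[
E\xrightarrow{\ \iota\ }L_{K(n)}\bigoplus_{j\in J}\Sigma^{a_j}B\xrightarrow{\ \rho\ }E,\qquad\rho\iota=\mathrm{id}.
\]

Let $v$ be a $v_n$-self map of $V$ of positive degree. It acts invertibly after $K(n)$-localization, and $\pi_*(V\otimes E)$ is finitely generated over $\ZZ[v^{\pm1}]$. Therefore the image of
\[
\iota_*\colon\pi_*(V\otimes E)\to\bigoplus_{j\in J}\pi_*(V\otimes\Sigma^{a_j}B)
\]
lies in the sum over a finite subset $J_0\subseteq J$. Let $e$ be the projection onto the summands indexed by $J_0$. Then $\rho e\iota$ induces the identity on $\pi_*(V\otimes E)$, and so is an equivalence. Hence $E$ is a retract of a finite sum of shifts of $B$.
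\end{proof}

\end{document}
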